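\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}

\title{Distributed Domination in Planar Graphs\\by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Wawrzyniak's theorem that minimum
dominating set on planar graphs has a deterministic constant-round
$(8+\eps)$-approximation in the $\LOCAL$ model. The same proof gives the
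factor $7+\eps$, which is also known, in $O(\eps^{-3})$ rounds.
Earlier proofs of these bounds compute a fractional solution and round it.
Our algorithm only compares integer counts with three thresholds.
It needs no linear program, no clustering and no initial approximation.
The analysis uses two facts about planar graphs: their minors have at most
three edges per vertex, and they do not contain $K_{3,3}$.
\end{abstract}

\section{Introduction}

A set of vertices dominates a graph $G=(V,E)$ if it meets the closed
neighborhood of every vertex. We write $\gamma(G)$ for the least size of such
a set. An algorithm has approximation factor $\alpha$ if it always finds a
dominating set of size at most $\alpha\gamma(G)$.

We work in the $\LOCAL$ model \cite{Linial}. The vertices are processors with
distinct identifiers, and in each round they exchange messages of any length
with their neighbors. We ask which factors a deterministic algorithm can reach
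on planar graphs when the number of rounds does not depend on the graph.

Czygrinow et al.~\cite{CHW} excluded all factors below $5$, and Hilke et
al.~\cite{HLS} excluded all factors below $7$. The upper bound fell from $130$
\cite{LPW} to $52$ \cite{Waw14}, and later to $11+\eps$ \cite{Heydt}.
In 2026, Wawrzyniak~\cite{Waw26} proved that $8+\eps$ is possible for every
$\eps>0$. Soon afterwards, Amiri and Siebertz~\cite{AS} and
Picavet~\cite{Picavet} reached $7+\eps$, and Amiri, Siebertz and
Wawrzyniak~\cite{ASW} reached exactly $7$.
Here we prove the following statement from first principles.

\begin{theorem}\label{thm:main}
Let $t\ge7$ be an integer. Some deterministic $\LOCAL$ algorithm finds, in
$10t^3+6$ rounds on any planar graph $G$, a dominating set of size at most
\[
 \Bigl(7+\frac{43}{t-6}\Bigr)\gamma(G).
\]
\end{theorem}

The choice $t=49$ gives factor $8$, and hence the main theorem of \cite{Waw26}
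for all $\eps>0$ at once. The choice $t=6+\lceil43/\eps\rceil$ gives factor
$7+\eps$. The vertices need to know only $t$ and their own identifiers.
These factors are not new. Our contribution is the simpler algorithm and proof.

\paragraph*{Comparison with earlier proofs.}
Wawrzyniak~\cite{Waw26} proves a sharp inequality on contacts between stars,
using triangulations and an induction over cut vertices. He then calls the
linear-programming phase of Heydt et al.~\cite{Heydt}.
Amiri and Siebertz~\cite{AS} start from a known constant-factor algorithm.
They cluster its output at random, solve each cluster, average over the random
choices, and round the result. Senge~\cite{Senge} improves their round bound.
The exact factor in \cite{ASW} rests on a general fractional solver and a finer
rounding rule.

The closest proof is that of Picavet~\cite{Picavet}. He adds a hitting
constraint for each small set whose common neighborhood is hard to dominate,
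and thins these constraints with the sunflower lemma. He then passes to
representatives of the neighborhoods, selects the vertices of high degree, runs
the linear-programming algorithm of Kuhn et al.~\cite{KMW}, and rounds.
For factor $7+\eps$ this takes $O(\eps^{-4}\log^2(1/\eps))$ rounds.

We keep two of his ideas: the extra constraints, and the comparison with a
slightly enlarged optimum that satisfies them. Two observations remove most of
the other steps. First, in a planar graph it is enough to add the pairs with
many common neighbors. Every vertex outside the enlarged optimum then lies in
boundedly many constraints, with no thinning. Second, a simple counter process
works directly on such constraints, however large they are. It replaces the
solver, the rounding, and the reductions that prepare the input for the solver.

\paragraph*{Related work.}
Our lemmas adapt known arguments, and we prove each of them in full.
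Lemma~\ref{lem:contract} is a crude form of a bound that goes back to Lenzen et
al.~\cite{LPW}. Contraction arguments of this kind also appear in
\cite{Heydt,ASW}, and the sharp bound is in \cite{Waw26}.
The partner relation and the $K_{3,3}$ argument in Lemma~\ref{lem:partners} come
from Heydt et al.~\cite{Heydt}. Reduction rules based on large common
neighborhoods were used earlier in kernelization \cite{PRS}.
The counter process is an additive variant of the primal--dual algorithm of
Dory, Ghaffari and Ilchi~\cite{DGI}, whose round bound depends on the maximum
degree. Its constant $7=2\cdot3+1$ arises as in the rounding of Bansal and
Umboh~\cite{BU}, improved by Dvo\v r\'ak~\cite{Dvorak}.

\paragraph*{Why the counters give seven.}
For $T$ steps, each constraint that is not yet hit pays one unit per step.
A vertex is selected once the constraints containing it have paid $7T$ units.
No counter goes much beyond $7T$, so the total payment is at most about
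$7T\gamma(G)$. Euler's formula shows that the total payment is at least $T$
times the number of vertices selected during and after these steps.

Section~\ref{sec:structure} defines the constraints,
Section~\ref{sec:algorithm} gives the algorithm, and
Section~\ref{sec:analysis} bounds its output.

\section{Constraints and the structural theorem}\label{sec:structure}

Graphs are finite and simple. We fix a planar graph $G=(V,E)$ and an integer
$t\ge7$. The closed neighborhood of a vertex $v$ is $N[v]$. One set \emph{hits}
another if they intersect. Planarity enters only through two standard
facts~\cite{Diestel}.
\begin{enumerate}[(P1)]
\item A minor of $G$ with $n$ vertices has at most $3n$ edges.
This includes the subgraphs of $G$.
\item $G$ has no subgraph $K_{3,3}$.
\end{enumerate}

\begin{definition}\label{def:constraints}
Distinct vertices $v,z$ are \textbf{partners} if $|N[v]\cap N[z]|>5t$.
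A \textbf{constraint} is either a pair $\{v,z\}$ of partners, or a closed
neighborhood $N[u]$ that contains no pair of partners.
\end{definition}

Every closed neighborhood contains a constraint. Thus a set that hits all
constraints dominates $G$. The next theorem shows that this stronger
requirement costs little.

\begin{theorem}\label{thm:structure}
There is a set $C\subseteq V$ with $|C|\le\frac{t}{t-6}\gamma(G)$ that hits
every constraint and contains every vertex lying in more than $5t^2$
constraints.
\end{theorem}

We obtain $C$ by adding a few vertices to an optimum. The algorithm never
computes it.

\begin{definition}
Fix a minimum dominating set $D$. Give each vertex $u$ an \textbf{owner}
$m(u)\in D\cap N[u]$, with $m(u)=u$ for $u\in D$. Put
\[
 M_v=\{m(u):u\in N[v]\},\qquad
 A=\{v\in V\setminus D:|M_v|>t\},\qquad C=D\cup A.
\]
\end{definition}

\begin{lemma}\label{lem:contract}
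We have $t|A|\le6|C|$.
\end{lemma}
\begin{proof}
Contract each vertex $u\notin C$ into its owner, and discard loops and repeated
edges. This gives a minor $H$ with vertex set $C$. Only vertices with the same
owner are merged, and no vertex of $A$ is merged with anything. Each $v\in A$
has $t$ neighbors with distinct owners, so it has degree at least $t$ in $H$.
By (P1), $t|A|\le2|E(H)|\le6|C|$.
\end{proof}

\begin{lemma}\label{lem:partners}
If $v\notin C$, then all partners of $v$ belong to $M_v$, and $v$ lies in at
most $5t^2$ constraints.
\end{lemma}
\begin{proof}
Since $v\notin C$, we have $|M_v|\le t$ and $v\notin M_v$. Let $z$ be a partner
of $v$. The set $N[v]\cap N[z]$ has more than $5t$ vertices, so six of them have
the same owner $c\in M_v$. At least three of these six lie outside $\{v,z,c\}$
and are therefore adjacent to $v$, $z$ and $c$. By (P2), the vertices $v,z,c$
cannot be distinct. Hence $z=c\in M_v$.

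Now charge each constraint containing $v$ to a vertex of $M_v$: a pair $\{v,z\}$
to $z$, and a neighborhood $N[u]$ to $m(u)$. A neighborhood $N[u]$ charged to
$c$ contains both $v$ and $c$, so $u\in N[v]\cap N[c]$. If $c$ is a partner of
$v$, no such neighborhood is a constraint, and $c$ is charged only for
$\{v,c\}$. Otherwise $c$ is charged at most $|N[v]\cap N[c]|\le5t$ times.
The total is at most $5t|M_v|\le5t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Lemma~\ref{lem:contract} gives $\gamma(G)=|C|-|A|\ge(1-6/t)|C|$.
The set $D\subseteq C$ hits every closed neighborhood. If $v,z$ are partners and
$v\notin C$, then $z\in M_v\subseteq C$ by Lemma~\ref{lem:partners}. So $C$ hits
every constraint. The same lemma gives the last property.
\end{proof}

\section{The constant-round domination algorithm}\label{sec:algorithm}

Put $\Delta=5t^2$ and $T=t\Delta$. A constraint is \textbf{active} as long as
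none of its vertices has been selected. The algorithm has three phases.

\begin{enumerate}[{Phase} 1.]
\item Select every vertex that lies in more than $\Delta$ constraints.
\item Give every vertex a counter, initially $0$, and perform $T$ steps.
In each step, every active constraint first adds $1$ to the counter of each of
its vertices. Then every vertex whose counter is at least $7T$ is selected.
\item For each constraint that is active at the end of Phase~2, select its
vertex of least identifier.
\end{enumerate}

Let $D_j$ be the set selected in Phase $j$. The output $D_1\cup D_2\cup D_3$
hits every constraint, so it dominates $G$.

\begin{lemma}\label{lem:rounds}
The algorithm can be run in $2T+6=10t^3+6$ rounds.
\end{lemma}
\begin{proof}
After two rounds, each vertex $v$ knows $N[u]$ for all $u\in N[v]$. It then knows
its partners, because $|N[v]\cap N[z]|$ is the number of $u\in N[v]$ with
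$z\in N[u]$. In round three, the vertices send out their lists of partners. In
round four, each $u$ announces whether $N[u]$ is a constraint. Now every vertex
knows the constraints that contain it and can carry out Phase~1.

Two vertices of one constraint are at distance at most two. So in two rounds
every vertex can learn which of its constraints are active. This is done before
each of the $T$ steps and before Phase~3.
\end{proof}

\section{The counters and the approximation guarantee}\label{sec:analysis}

Let $\X_i$ be the set of constraints active at the start of step $i$, and let
$Y=\sum_{i=1}^T|\X_i|$ be the total payment. Write $\ell(v)$ for the final
counter of $v$. For every $S\subseteq V$,
\begin{equation}\label{eq:count}
 \sum_{v\in S}\ell(v)=\sum_{i=1}^T\sum_{F\in\X_i}|F\cap S|.
\end{equation}
We bound $Y$ from above by taking $S=C\setminus D_1$, and from below by taking
$S=D_2$.

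\subsection{Bounds on the total payment}

\begin{lemma}\label{lem:upper}
We have $Y\le(7T+\Delta)|C\setminus D_1|$.
\end{lemma}
\begin{proof}
After Phase~1, every vertex lies in at most $\Delta$ active constraints. Thus a
counter grows by at most $\Delta$ in one step. It stops growing once it is at
least $7T$, because its vertex is then selected. Hence $\ell(v)\le7T+\Delta$ for
all $v$. Every constraint in $\X_i$ meets $C$ and avoids $D_1$. So for
$S=C\setminus D_1$, the right side of \eqref{eq:count} is at least $Y$.
\end{proof}

The lower bound needs one more edge count.

\begin{lemma}\label{lem:incidence}
For every $S\subseteq V$ and every set $\X$ of constraints,
\[
 \sum_{F\in\X}|F\cap S|\le4|S|+3|\X|.
\]
\end{lemma}
\begin{proof}
A pair of partners adds at most $2$ to the left side and $3$ to the right side.
We may therefore assume that $\X=\{N[u]:u\in X\}$ with $|X|=|\X|$. The left side
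counts the pairs $(u,v)\in X\times S$ with $u=v$ or $uv\in E$. At most $|S|$ of
them have $u=v$. An edge inside $X\cup S$ gives at most one pair, unless it lies
inside $X\cap S$, when it gives two. By (P1), the number of pairs is at most
\[
 |S|+3|X\cup S|+3|X\cap S|=4|S|+3|X|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
We have $T(|D_2|+|D_3|)\le Y$.
\end{lemma}
\begin{proof}
Let $\U$ be the set of constraints active at the end of Phase~2, so that
$|D_3|\le|\U|$. These constraints avoid $D_2$ and belong to every $\X_i$. Each
vertex of $D_2$ has counter at least $7T$. By \eqref{eq:count} and
Lemma~\ref{lem:incidence},
\[
 7T|D_2|\le\sum_{i=1}^T\sum_{F\in\X_i\setminus\U}|F\cap D_2|
 \le4T|D_2|+3\bigl(Y-T|\U|\bigr).
\]
This rearranges to $T(|D_2|+|\U|)\le Y$.
\end{proof}

\subsection{The approximation guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:structure} gives $D_1\subseteq C$ and the bound on $|C|$.
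Since $\Delta/T=1/t$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[
 |D_1|+|D_2|+|D_3|
 \le|D_1|+\Bigl(7+\frac1t\Bigr)|C\setminus D_1|
 \le\Bigl(7+\frac1t\Bigr)|C|
 \le\frac{7t+1}{t-6}\,\gamma(G).
\]
The last coefficient equals $7+43/(t-6)$. The output dominates $G$, and
Lemma~\ref{lem:rounds} gives the number of rounds.
\end{proof}

\section{Scope and further questions}

The proof bypasses the sharp structural inequality of \cite{Waw26} and does not
reprove it. It also does not give the exact factor $7$, the short messages, or
the comparison with the fractional optimum obtained in \cite{ASW}.
We do not know whether an equally short argument reaches exactly $7$.

\subsection{Graphs of bounded Euler genus}

Wawrzyniak~\cite{Waw26} also derived factor $25+\eps$ for bounded Euler genus,
and this was improved to $7+\eps$ in \cite{AS,Picavet}. Our argument gives the
improved bound with small changes.

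\begin{corollary}
On graphs of Euler genus at most $g$, factor $7+\eps$ can be reached
deterministically in a number of rounds bounded in terms of $g$ and $\eps$.
\end{corollary}
\begin{proof}
By Euler's formula, such a graph satisfies (P1) with $3n+3g$ in place of $3n$,
and (P2) with $K_{3,2g+3}$ in place of $K_{3,3}$. Replace the number $5$ by
$2g+5$ in Definition~\ref{def:constraints} and in $\Delta$. The proof of
Lemma~\ref{lem:partners} then finds $2g+6$ vertices with the same owner and gives
the bound $\Delta$ as before. The right sides of Lemmas~\ref{lem:contract}
and~\ref{lem:incidence} grow by $6g$. Hence
\[
 |C|\le\frac{t\gamma(G)+6g}{t-6},\qquad |D_2|+|D_3|\le\frac YT+2g.
\]
For $t\ge49$ with $43/(t-6)\le\eps/2$, the output has size at most
$(7+\eps/2)\gamma(G)+3g$.

We remove the additive term as in \cite{Bonamy}, treating each component
separately. A component of diameter at most $18g/\eps$ is collected and solved
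exactly. Any other component $K$ has $\gamma(K)>6g/\eps$, because one vertex
dominates at most three vertices of a shortest path. There
$3g\le\eps\gamma(K)/2$.
\end{proof}

\end{document}
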